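\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cms}{\,{\rm cm^3\,s^{-1}}}

\begin{document}

\title{Near-maximal dark matter annihilation, the AMS-02 positron excess and the
muon magnetic moment in a gauged horizontal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to within about a factor of two, how fast a thermal relic can
annihilate in the Galaxy if it decouples kinetically from the plasma and stays
Maxwellian through self-scattering. For any velocity dependence of the cross
section, the rate is at most $0.55\,\sigma_*$, where $\sigma_*$ is given in closed
form and scales with the halo velocity as $v_0^{-7/5}$. A resonance just above
threshold gives at least $0.26\,\sigma_*$. This is
$3.5\times10^{-23}\cms$, a boost of $1600$, even for the least favourable decoupling
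temperature. The usual adiabatic treatment scales as $v_0^{-1}$ and allows a boost
of only $400$ at that temperature. We realize the mechanism with a gauged
$SU(2)_{HV}$ horizontal symmetry and $700$ GeV dark matter, without a light
mediator. The model gives the relic density and the muon rate fitted to AMS-02,
satisfies the Planck limit, and agrees with the present value of the muon $g-2$.
\end{abstract}

\section{Introduction}

The muon anomalous magnetic moment and the cosmic-ray positron excess \cite{AMS}
both probe new interactions of the muon. Tomar and Mohanty \cite{Tomar,TM} related
them through an $SU(2)_{HV}$ symmetry between the muon family and a fourth
generation. With $700$ GeV dark matter annihilating near the pole of a horizontal
gauge boson, they obtained $\Delta a_\mu=2.9\times10^{-9}$ and a Galactic rate into
muons of $2.8\times10^{-25}\cms$, about ten times the thermal value.

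Both targets have since changed. The final measurement \cite{FNAL} and the 2025
standard model (SM) prediction \cite{WP25} differ by
\begin{equation}
 \Delta a_\mu=(38\pm63)\times10^{-11},
 \label{damu}
\end{equation}
which is $4\sigma$ below the contribution found in \cite{Tomar}. Later AMS-02 fits
need a muon rate of $2.2\times10^{-24}\cms$ \cite{Ding} or
$(3.8\text{--}6.5)\times10^{-24}\cms$ \cite{Xiang}. Planck \cite{Planck} excludes
these rates unless they fall at small velocity.

A Breit--Wigner resonance \cite{Ibe,Guo} above threshold has the required velocity
dependence \cite{Xiang,Bai}. Its known difficulty is kinetic decoupling: the dark
matter cools through the resonance in the early universe and is depleted there. Bi,
Yin and Yuan \cite{Bi} used adiabatic cooling, $T_\chi=T^2/T_d$, and found that the
boost is limited to $O(10^2)$. Ref.~\cite{Xiang} assumes kinetic equilibrium and
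suggests extra mediators to maintain it. Ref.~\cite{Ding} uses adiabatic cooling with
$T_d$ as a free parameter. The same issue arises for velocity-dependent explanations
of the halo gamma-ray excess \cite{Murayama,Huang}.

The cooling is not in fact adiabatic, because annihilation removes slow particles
and heats the rest. This effect and the equations describing it are known
\cite{Aarssen,Binder,Reann}. The closest works to ours are by Duch and Grzadkowski
\cite{Duch}, who solved these equations numerically for a resonance with an
energy-dependent width, and by B\'elanger et al.\ \cite{Belanger}, who showed for
light dark matter that the heating continues long after freeze-out.

We derive from these equations an upper bound on the Galactic rate that holds for
every cross section, eq.~(\ref{ceiling}). We then prove that a resonance comes within
a factor $2.1$ of it, eq.~(\ref{result}). To our knowledge both results are new. We
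also construct a vector-like version of the $SU(2)_{HV}$ model in which the
decoupling temperature and the self-scattering rate follow from the gauge
interactions. The bounds are exact consequences of the equations of
Sec.~\ref{sec:eq}. Their application to the model involves the approximations
estimated in Sec.~\ref{sec:check}.

\section{Model}

We keep the gauge group $G_{\rm SM}\times SU(2)_{HV}$ of \cite{Tomar}, with gauge
bosons $\theta^a$ and coupling $g_H$. The horizontal doublets are now vector-like,
and the light leptons couple to $\theta^a$ by mixing with them. Mixing of this kind
was used in \cite{Carone,Belyaev}, and a related $SU(2)$ lepton symmetry in
\cite{Ma}. The fields are listed in Table~\ref{tab:1}. There are no gauge anomalies,
and no new quarks are needed.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\hline
Fields & $SU(2)_L\times U(1)_Y\times SU(2)_{HV}$\\
\hline
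$\psi_{\mu L}=(\nu_{\mu L},\mu_L)$ & $(2,-1,1)$\\
$\mu_R$ & $(1,-2,1)$\\
$\nu_R,\ S_{L,R}$ & $(1,0,1)$\\
$\Psi_{L,R}=(\Psi_1,\Psi_2)$ & $(2,-1,2)$\\
$E_{L,R}=(E_1,E_2)$ & $(1,-2,2)$\\
$N_{L,R}=(N_1,\chi)$ & $(1,0,2)$\\
$\Phi$ (scalar) & $(1,0,2)$\\
\hline
\end{tabular}
\caption{The muon family and the new fields, with $Q=T_3+Y/2$. All other SM fields
are horizontal singlets.}
\label{tab:1}
\end{table}

The new mass and Yukawa terms are
\begin{align}
 -{\cal L}={}&M_\Psi\bar\Psi\Psi+M_E\bar EE+m\bar NN\nonumber\\
 &+\left[k_L\bar\Psi_R\Phi\,\psi_{\mu L}+k_R\bar E_L\Phi\,\mu_R
 +k_N\bar N\Phi S+\mu_S\bar S_L\nu_R+{\rm h.c.}\right].
\end{align}
We take the couplings of the SM Higgs to the new fields to be negligible. The vacuum
value $\langle\Phi\rangle=(u,0)$ gives the three gauge bosons the mass
$M=g_Hu/\sqrt2$. It leaves unbroken a global $U(1)$, under which only $\theta^\pm$
and the lower components of the doublets are charged. We choose $M\simeq2m$, and we
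put $M_\Psi$, $M_E$, $k_Nu$ and the radial mode of $\Phi$ at several TeV. The Dirac
fermion $\chi$, of mass $m$, is then the lightest state carrying this charge. It is
stable and is our dark matter.

The light leptons contain small admixtures of the upper components. These are
$k_Lu/M_\Psi$ for $\psi_{\mu L}$ and $k_Ru/M_E$ for $\mu_R$, which we set to a common
value $s_\mu$, and $s_\nu\simeq\mu_S/(k_Nu)$ for the massless $\nu_R$. The gauge
couplings of the light states are
\begin{equation}
 {\cal L}=\frac{g_H}{2}\theta_{3\alpha}\left[-\bar\chi\gamma^\alpha\chi
 +s_\mu^2(\bar\mu\gamma^\alpha\mu+\bar\nu_{\mu L}\gamma^\alpha\nu_{\mu L})
 +s_\nu^2\bar\nu_R\gamma^\alpha\nu_R\right]
 +\frac{g_Hs_\nu}{\sqrt2}\left(\theta^+_\alpha\bar\nu_R\gamma^\alpha\chi_R
 +{\rm h.c.}\right).
\end{equation}
The width of $\theta_3$ into light leptons, the muon fraction of that width, and the
width of $\theta^+$ are
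\begin{equation}
 \Gamma=\frac{g_H^2M}{96\pi}(3s_\mu^4+s_\nu^4),\qquad
 B_\mu=\frac{2s_\mu^4}{3s_\mu^4+s_\nu^4},\qquad
 \Gamma_+=\frac{27g_H^2s_\nu^2M}{2048\pi}.
 \label{widths}
\end{equation}
We place the pole of $\theta_3$ above threshold, at $E_R=M-2m=mv_R^2/4$. For a
$\chi\bar\chi$ pair with relative kinetic energy $\epsilon E_R$, the width into dark
matter is
\begin{equation}
 \Gamma_\chi(\epsilon)=\eta E_R\sqrt\epsilon,\qquad \eta=\frac{g_H^2}{8\pi v_R}.
 \label{eta}
\end{equation}
We work in the regime $\Gamma\ll\eta E_R$ and $\eta\le1/2$.

\section{Dark Matter Phenomenology}

\subsection{Boltzmann equations}
\label{sec:eq}

In this subsection and the next the annihilation cross section is arbitrary. We
assume radiation domination and a non-relativistic Maxwellian gas of temperature
$T_\chi$. We hold $g_*$ fixed until Sec.~\ref{sec:ams}.

Let $n$ be the density of $\chi$, equal to that of $\bar\chi$. The rate to be compared
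with fits and limits for self-conjugate dark matter is
$\bar\sigma=\langle\sigma v\rangle/2$. If the relative kinetic energy is written as
$\epsilon E_0$, for some unit $E_0$, the Maxwell average takes the form
\begin{equation}
 \bar\sigma=\sigma_0\,z^{3/2}Z(z),\qquad
 Z(z)=\int_0^\infty\rho(\epsilon)e^{-z\epsilon}d\epsilon,\qquad
 z=\frac{E_0}{T_\chi},
 \label{avg}
\end{equation}
with $\rho\propto\sqrt\epsilon\,\sigma v\ge0$. An annihilating pair has mean relative
kinetic energy $\zeta T_\chi$, where $\zeta=-zZ'(z)/Z(z)\ge0$.

We use $x=m/T$, $Y=2n/s$ and $y=x^2T_\chi/m$, with $T$ and $s$ the temperature and
entropy density of the plasma. We also define
\begin{equation}
 \delta=E_0/m,\qquad \lambda=\sqrt{\pi g_*/45}\,M_{\rm Pl}\,m,\qquad
 \beta=\lambda\sigma_0\sqrt\delta .
\end{equation}
Then $z=\delta x^2/y$, and the annihilation rate per Hubble time is
\begin{equation}
 G=\frac{n\langle\sigma v\rangle}{H}=\frac{\lambda Y\bar\sigma}{x}
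 =\frac{\beta Y\,zZ}{\sqrt y}.
 \label{G}
\end{equation}

Between chemical freeze-out at $x_f$ and kinetic decoupling at $x_d$ we have $y=x$
and $d(1/Y)/dx=\beta\delta\,x^{-1/2}Z(\delta x)$. A subscript $d$ denotes a value at
$x_d$. Since $Z$ is decreasing, $1/Y_d\ge2\beta\delta Z_d(\sqrt{x_d}-\sqrt{x_f})$. In
terms of $I\equiv Yy^2$ this reads
\begin{equation}
 I_d\le\frac{D}{\beta\delta Z_d},\qquad G_d\le\frac{D}{x_d^{3/2}},\qquad
 D\equiv\frac{x_d^2}{2(\sqrt{x_d}-\sqrt{x_f})}.
 \label{Id}
\end{equation}
With the usual neglect of $1/Y(x_f)$, both are equalities if $Z$ is constant on this
interval. We take $x_d>(64/49)x_f$, so that $G_d<4$.

After $x_d$, each annihilation removes the kinetic energy $(3/2+\zeta)T_\chi$ from a
gas whose kinetic energy density is $3nT_\chi$. Hence $d(3Yy)=(3/2+\zeta)\,y\,dY$. With
a dot for $d/d\ln x$, we obtain
\begin{equation}
 \dot Y=-GY,\qquad \dot y=G\left(\frac12-\frac\zeta3\right)y .
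 \label{boltz}
\end{equation}
These are the moment equations of \cite{Aarssen,Duch}. Together with eq.~(\ref{G})
they give
\begin{equation}
 \dot I=-\frac23G\zeta I,\qquad \dot z=2\Delta z,\qquad
 \frac{\dot G}{G}=2-2\zeta-G\left[1+\frac13\Big(\zeta-\frac32\Big)^2\right],
 \label{flow}
\end{equation}
where $\Delta=1-G/4+G\zeta/6$. For $G\ge8/7$ the last expression in (\ref{flow}) is at
most $-6\zeta/7-8\zeta^2/21\le0$. Therefore
\begin{equation}
 G\le\max(G_d,8/7).
 \label{Gmax}
\end{equation}
It follows that $\Delta$ is bounded below by a positive constant, so $z$ increases to
infinity.

We now introduce
\begin{equation}
 X=\frac{I_d^{1/4}}{\beta Y^{5/4}},\qquad w=\Big(\frac{I_d}{I}\Big)^{1/4}\ge1,\qquad
 J(z)=\int_{z_d}^zZ(z')\,dz' .
\end{equation}
They satisfy $G=wzZ/X$, $\dot X=\frac54GX$ and $\dot w=\frac16G\zeta w$. Dividing by
$\dot z$ gives
\begin{equation}
 \frac{dX}{dz}=\frac{5\,wZ}{8\Delta},\qquad
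 \frac{d}{dz}\frac1w=-\frac{\zeta Z}{12\,\Delta X}.
 \label{Xw}
\end{equation}

A Maxwellian halo with most probable speed $v_0$ has $T_G=mv_0^2/2$ and
$z_G=E_0/T_G$. The definition of $X$ gives $(\beta Y_\infty)^5=\beta I_d/X_\infty^4$.
Using eq.~(\ref{Id}) and $\sigma_0=\beta/(\lambda\sqrt\delta)$, we find for the
Galactic rate
\begin{equation}
 \bar\sigma_G\le\sigma_*\,\frac{z_G^{4/5}Z(z_G)}{Z_d^{1/5}X_\infty^{4/5}},\qquad
 \sigma_*\equiv\frac{D^{1/5}}{\lambda Y_\infty}\Big(\frac{2}{v_0^2}\Big)^{7/10},
 \label{master}
\end{equation}
with equality whenever (\ref{Id}) is an equality. The observed relic density fixes
$\lambda Y_\infty$ independently of $m$. It remains to bound $X_\infty$.

\subsection{Upper bound for any cross section}

The first equation in (\ref{Xw}) integrates to
\begin{equation}
 X-X_d-\frac58\int_{z_d}^z wZ\,dz'=\int(1-\Delta)\,dX .
\end{equation}
We have $1-\Delta\ge G(1-\zeta)/6$, and eq.~(\ref{flow}) implies
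$d\ln(G^2X)/d\ln x\le4(1-\zeta)$. Hence
\begin{equation}
 \int(1-\Delta)\,dX\ge\frac5{24}\int G^2X(1-\zeta)\,d\ln x
 \ge\frac5{96}\left(G^2X-G_d^2X_d\right)\ge-\frac56X_d,
\end{equation}
where the last step uses $G_d<4$. Since $w\ge1$, we conclude that at all times
\begin{equation}
 X(z)\ge\frac58J(z).
 \label{Xlow}
\end{equation}

Next put $d\nu=\rho\,e^{-z_d\epsilon}d\epsilon$, so that $Z_d=\int d\nu$ and
$J_\infty=\int d\nu/\epsilon$. The inequality $t^{4/5}e^{-t}\le(4/5e)^{4/5}$, followed
by H\"older's inequality, gives
\begin{equation}
 (z_G-z_d)^{4/5}Z(z_G)\le\Big(\frac4{5e}\Big)^{4/5}\int\epsilon^{-4/5}d\nu
 \le\Big(\frac4{5e}\Big)^{4/5}Z_d^{1/5}J_\infty^{4/5}.
\end{equation}
Inserting this and (\ref{Xlow}) in eq.~(\ref{master}), we obtain our first result,
\begin{equation}
 \boxed{\ \bar\sigma_G\le\left[\frac{32}{25e\,(1-T_G/T_d)}\right]^{4/5}\sigma_*
 \simeq0.55\,\sigma_*\ }
 \label{ceiling}
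\end{equation}
The numerical value applies for $T_G\ll T_d$; in our model $T_G/T_d\sim10^{-5}$. The
only property of the cross section that we used is $\sigma v\ge0$. The bound therefore
covers any partial wave, Sommerfeld factor or set of resonances.

For comparison, adiabatic cooling sets $\dot y=0$. Then
$d(1/Y)/dz=\beta Z/(2\sqrt{x_d})$, and $te^{-t}\le1/e$ gives, for $T_G\ll T_d$,
\begin{equation}
 \bar\sigma_G^{\rm ad}\le\frac2e\,\frac{\sqrt{2x_d}}{\lambda Y_\infty v_0}.
 \label{adiab}
\end{equation}
This is the scaling found in \cite{Bi}. We show next that a resonance exceeds it.

\subsection{Annihilation through $\theta_3$}

The process $\chi\bar\chi\to\theta_3\to$ leptons has an $s$-wave Breit--Wigner cross
section with spin factor $3/4$ and widths (\ref{widths}) and (\ref{eta}). We take
$E_0=E_R$ and drop $\Gamma\ll\eta E_R$ in the propagator. Eq.~(\ref{avg}) then holds
with
\begin{equation}
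 \sigma_0=\frac{3\pi^{3/2}\,\Gamma}{(mE_R)^{3/2}},\qquad
 \rho(\epsilon)=\frac1{2\pi}\,
 \frac{\eta\sqrt\epsilon}{(\epsilon-1)^2+\eta^2\epsilon/4}.
 \label{BW}
\end{equation}
This $\rho$ obeys the dispersion relation
\begin{equation}
 \int_0^\infty\frac{\rho(\epsilon)\,d\epsilon}{\epsilon+t}
 =\frac1{1+t+\eta\sqrt t/2}.
 \label{disp}
\end{equation}
Indeed, the right side is analytic off the negative axis and vanishes at infinity,
and its imaginary part at $t=-\epsilon-i0$ is $\pi\rho$. The limits $t\to\infty$ and
$t\to0$ give the sum rules $Z(0)=1$ and $\int_0^\infty Z\,dz=1$.

At decoupling $z_d\sim10^{-5}$, and both $1-Z$ and $\zeta$ are $O(\sqrt z)$. We
therefore take the limit $z_d\to0$, in which (\ref{Id}) and (\ref{master}) are
equalities with $Z_d=1$. While $z\ll1$, $I$ is conserved and $\dot G/G=2-7G/4$. The
solution approaches
\begin{equation}
 G=\frac87,\qquad Y\propto x^{-8/7},\qquad T_\chi\propto x^{-10/7}
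\end{equation}
while $z$, $X$ and $w-1$ are still negligible. So eqs.~(\ref{Xw}) start from $z=X=0$
and $w=1$, and $X_\infty$ depends only on $\eta$. By (\ref{Gmax}), $G\le8/7$ and
$\Delta\ge5/7$ from then on.

We need an upper bound on $X_\infty$. The second equation in (\ref{Xw}), together
with (\ref{Xlow}), gives
\begin{equation}
 \frac1w\ge1-c\Lambda(z),\qquad c=\frac{14}{75},\qquad
 \Lambda(z)=\int_0^z\frac{\zeta Z}{J}\,dz' .
\end{equation}
From $1-e^{-t}\ge t/(1+t)$ and eq.~(\ref{disp}),
\begin{equation}
 J(z)=\int_0^\infty\rho\,\frac{1-e^{-z\epsilon}}{\epsilon}\,d\epsilon
 \ge\frac{z}{1+z+\eta\sqrt z/2}\ge\frac{z}{(1+\eta/4)(1+z)} .
\end{equation}
The sum rules give $\int(-Z')\,dz=\int(-zZ')\,dz=1$. Since $\zeta Z=-zZ'$, it follows
that $\Lambda_\infty\le2+\eta/2\le9/4$. In particular $c\Lambda_\infty<1$, so
$w\le1+c\Lambda/(1-c\Lambda_\infty)$. An integration by parts gives
$\int\Lambda\,dJ=\int(1-J)\,d\Lambda=\Lambda_\infty-1$. The first equation in
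(\ref{Xw}) now yields
\begin{equation}
 X_\infty\le\frac78\int w\,dJ\le\frac78\,\frac{1-c}{1-c\Lambda_\infty}
 \le\frac{427}{348}<\frac54 .
\end{equation}
Also $X_\infty\ge5/8$ by (\ref{Xlow}). Writing $\kappa=X_\infty^{-4/5}$, we obtain our
second result,
\begin{equation}
 \boxed{\ \bar\sigma_G=\kappa\,z_G^{4/5}Z(z_G)\,\sigma_*,\qquad
 0.83<\kappa<1.46\quad\text{for all }\eta\le\tfrac12\ }
 \label{result}
\end{equation}

To evaluate $Z$, note that the left side of (\ref{disp}) is its Laplace transform.
Expanding in $t^{-1/2}$ gives $Z=\sum_jc_jz^{j/2}/(j/2)!$, with $c_0=1$, $c_1=-\eta/2$
and $c_j=-\eta c_{j-1}/2-c_{j-2}$. For $\eta=0.4$ the sum gives $Z(1)=0.322$. At
$z_G=1$ we then have $0.26\,\sigma_*<\bar\sigma_G<0.48\,\sigma_*$. No cross section
with the same $x_f$ and $x_d$ can exceed this by more than a factor $2.1$, and the
exponent $7/5$ in (\ref{ceiling}) cannot be improved.

As a function of $x_d$, $D$ has the minimum
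\begin{equation}
 D_{\min}=\frac{128}{27}\,x_f^{3/2}\qquad\text{at }x_d=\frac{16}{9}x_f .
\end{equation}
With $D=D_{\min}$, the lower bound in (\ref{result}) holds even if decoupling is not
sudden. To see this, start from $y=x$ at freeze-out and add a term $\gamma(x-y)$ to
$\dot y$, where $\gamma\ge0$ is any function of time that dies out while $z\ll1$. Then
$\dot I=2\gamma(x/y-1)I$ and $G=\beta\delta Yx^2/y^{3/2}$. As long as $y\ge x$,
annihilation is no faster than for $y=x$, so $I\ge Yx^2\ge D_{\min}/(\beta\delta)$.
When $y$ first falls below $x$ we have $\dot y\le y$, which means $G\le2$. For $y\le x$
we have $\dot G/G\le2-7G/4$, so $G$ stays below $2$ and $y$ cannot return to $x$. From
that moment $I$ does not decrease while $z\ll1$, which proves the claim.

\subsection{Relic density and comparison with AMS-02}
\label{sec:ams}

We take $m=700$ GeV, $v_0=220$ km/s, $z_G=1$ and $\eta=0.4$. The value
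$\Omega h^2=0.120$ \cite{Planck} means $mY_\infty=4.37\times10^{-10}$ GeV. With
$g_*\simeq100$ at decoupling, $1/(\lambda Y_\infty)=8.3\times10^{-28}\cms$.

Chemical freeze-out occurs when $n_{\rm eq}\langle\sigma v\rangle=xH$, that is when
$3\sqrt2\,\Gamma x_fe^{-x_f}=H(T=m)$. For the widths found below this gives
$x_f\simeq15$, and so $D_{\min}\simeq275$.

Kinetic contact with the plasma is kept by $\chi\bar\nu_R\leftrightarrow\theta^-$,
whose rate per $\chi$ is $3\sqrt2\,\Gamma_+e^{-x}$. This falls below $H$ at
$x_d\simeq26$. Off-shell scattering has a relaxation rate of order
$g_H^4s_\nu^4T^6/(mM^4)$, which is about $10^{-2}H$ by then. The precise value of $x_d$
hardly matters, since $D^{1/5}$ is within $2\%$ of its minimum for $22<x_d<35$.

We now restore the variation of $g_*$, keeping $x$ proportional to the scale factor.
The Hubble rate is then multiplied by $\xi\simeq(100/g_*)^{1/6}$. The conservation of
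$I$ at $z\ll1$ does not depend on the expansion rate. The integral for $X$ accumulates
at $0.1\lesssim z\lesssim10$, when $T$ is between about $70$ MeV and a few MeV and
$g_*=11$--$15$. So $\sigma_*$ is multiplied by $\xi^{4/5}$, and (\ref{adiab}) by $\xi$,
with $\xi\simeq1.4$. We find $\sigma_*=1.32\times10^{-22}\cms$ and
\begin{equation}
 \bar\sigma_G=(3.5\text{--}6.2)\times10^{-23}\cms,\qquad
 \Gamma=(2.7\text{--}4.7)\times10^{-8}\ {\rm GeV},
 \label{numbers}
\end{equation}
where the ranges correspond to that of $\kappa$. Relative to
$2.2\times10^{-26}\cms$, the boost is $1600$--$2800$. At the same $x_d$, the general
bound (\ref{ceiling}) is $7.3\times10^{-23}\cms$ and the adiabatic bound (\ref{adiab})
is about $8.5\times10^{-24}\cms$.

For the positron flux we use the published fit in Table~I of \cite{Ding}. In the
$\mu^+\mu^-$ channel it gives $m\simeq700$ GeV and $2.2\times10^{-24}\cms$, with
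$\chi^2/{\rm d.o.f.}=52/32$. This rate is reproduced for $B_\mu=0.052/\kappa$, and the
remaining annihilations go mostly to $\nu_R\bar\nu_R$. The product $B_\mu\Gamma$ does
not depend on $\kappa$, so AMS-02 fixes $s_\mu$. The relic density then fixes $s_\nu$.
The parameters are collected in Table~\ref{tab:2}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$g_H$ & $m$ & $M-2m$ & $u$ & $s_\mu$ & $s_\nu$\\
\hline
$0.102$ & $700$ GeV & $0.19$ MeV & $19$ TeV & $0.0115$ & $0.027$--$0.031$\\
\hline
\end{tabular}
\caption{Benchmark parameters. The observed relic density is obtained at a value of
$s_\nu$ in the interval shown.}
\label{tab:2}
\end{table}

At recombination and in dwarf galaxies $z\gg1$, and eq.~(\ref{BW}) gives
$z^{3/2}Z\to\eta/(4\sqrt\pi)$. The muon rate is then $0.175$ of its Galactic value, or
$3.9\times10^{-25}\cms$. The Planck limit is
$f_{\rm eff}\bar\sigma/m<3.2\times10^{-28}\cms\,{\rm GeV}^{-1}$ \cite{Planck}. With
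$f_{\rm eff}=0.16$ for muons \cite{Ding} it allows $1.4\times10^{-24}\cms$, so it is
satisfied. The Fermi-LAT dwarf limits used in \cite{Ding} allow even the unsuppressed
muon rate. The gauge bosons have no tree-level coupling to quarks or electrons.

\subsection{Accuracy of the Maxwellian description}
\label{sec:check}

The resonance also mediates $\chi\bar\chi\to\chi\bar\chi$, with an isotropic cross
section $\sigma_{\rm el}=\sigma\,\Gamma_\chi(\epsilon)/\Gamma$. We estimate how well this
maintains a Maxwellian $f_M$ in the first Sonine approximation \cite{Chapman}. We write
$f=f_M[1+a_2L(q)]$, where $q=p^2/(2mT_\chi)$ and $L=q^2/2-5q/2+15/8$.

The Maxwell average of $L^2$ is $15/8$. In a collision at relative energy
$\epsilon E_R$, the mean square change of $L(q_1)+L(q_2)$ is $\frac23(z\epsilon)^2$. So
$a_2$ relaxes at the rate
$\frac14\cdot\frac23\cdot\frac8{15}\,n\langle\sigma_{\rm el}v\,(z\epsilon)^2\rangle$.
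Its ratio to the annihilation rate is
\begin{equation}
 K=\frac4{45}\,\frac{\eta E_R}{\Gamma}\,\frac{z^2}{Z}
 \int_0^\infty\rho\,\epsilon^{5/2}e^{-z\epsilon}d\epsilon
 \ \xrightarrow{\ z\to0\ }\ \frac{2\eta^2E_R}{45\pi\Gamma}.
\end{equation}
For Table~\ref{tab:2}, $K$ is between $9$ and $16$ at $z\ll1$ and of order $10^2$ at
$z\sim1$. The distortion is therefore largest in the early stage.

For $z\ll1$ only pairs with nearly equal momenta annihilate, so particles are removed
in proportion to $f^2$. To first order in $a_2$, the removed particles have
$\langle q\rangle=\frac34-\frac{15}{16}a_2$ and
$\langle q^2\rangle=\frac{15}{16}-\frac{15}8a_2$. The gas as a whole has
$\langle q\rangle=\frac32$ and $\langle q^2\rangle=\frac{15}4(1+a_2)$. With
$\ell=\ln(Y_d/Y)$, the balance of these two moments gives
\begin{equation}
 \frac{d\ln y}{d\ell}=\frac12+\frac58a_2,\qquad
 \frac{da_2}{d\ell}=-\frac14-\Big(\frac34+K\Big)a_2 .
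\end{equation}
Thus $|a_2|\le1/(3+4K)\simeq0.026$. The total depletion is $\ell\simeq10$. Since
$\bar\sigma_G\propto I^{1/5}$, the rate is lowered by the fraction $\ell|a_2|/4$, which
is below $7\%$.

Corrections of relative order $1/x_f$ to the freeze-out stage also enter through the
fifth root of $I$. The treatment of $g_*$ is accurate to about $5\%$. These estimated
errors are smaller than the range in (\ref{numbers}), and they can be absorbed in
$s_\nu$.

\section{Muon magnetic moment}

The exchange of $\theta_3$ with a muon in the loop gives
\begin{equation}
 [\Delta a_\mu]_{\theta_3}=\frac{g_H^2s_\mu^4}{48\pi^2}\,\frac{m_\mu^2}{M^2}
 \simeq2\times10^{-21}.
\end{equation}
Larger terms come from loops of a heavy charged lepton with $\theta^a$ or with the
radial mode of $\Phi$. Each contains two mixing insertions, and hence a factor
$s_\mu^2$. In \cite{Tomar} such loops were enhanced by the mass of the heavy lepton,
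which came from electroweak symmetry breaking. Here the heavy masses are electroweak
singlets, so the chirality flip must come from the muon Yukawa coupling. Up to loop
functions of order one,
\begin{equation}
 |\Delta a_\mu|\sim\frac{g_H^2s_\mu^2}{8\pi^2}\,\frac{m_\mu^2}{M^2}\simeq10^{-16}.
\end{equation}
This is more than six orders of magnitude below the uncertainty in eq.~(\ref{damu}),
with which the model agrees at $0.6\sigma$. The model could not account for a
discrepancy if one were to reappear.

\section{Conclusion}

We have bounded the Galactic annihilation rate of a kinetically decoupled,
self-thermalizing relic for arbitrary velocity dependence. A resonance above
threshold reaches about half of this bound or more. The largest rate scales as
$v_0^{-7/5}$, in place of the $v_0^{-1}$ of adiabatic cooling, and the resonance allows
a boost above $10^3$ even at the least favourable decoupling temperature.

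In the vector-like $SU(2)_{HV}$ model, the horizontal gauge bosons provide the
annihilation, the self-scattering and the kinetic coupling. The model gives the relic
density and the muon rate fitted to AMS-02, and it is consistent with Planck and with
the muon $g-2$.

Two limitations remain. The mass of $\theta_3$ must be tuned to about one part in
$10^7$. We have also not analysed gamma rays and neutrinos from the inner Galaxy, where
the resonance is not suppressed. These constrain resonant annihilation \cite{GC} and
will probably require a cored halo profile. The bounds (\ref{ceiling}) and
(\ref{result}) do not depend on the halo profile or on the origin of the positron
excess.

\end{document}
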